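\documentclass[leqno,letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\DL}{\mathrm{DL}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Bootstrap percolation on lamplighter graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bootstrap percolation, the vertices of a graph are initially occupied independently with probability $p$, and a vertex with $\theta$ or more occupied neighbors becomes occupied. Balogh, Peres and Pete asked whether the critical probability for complete occupation vanishes when $\theta=r$ on the Diestel--Leader graph $\DL(r,r)$, a Cayley graph of the lamplighter group $\bZ_r\wr\bZ$. We show that it does not. The critical probability is positive on every Diestel--Leader graph for every $\theta\ge2$, and in the case asked about it converges to $1/2$ as $r\to\infty$. Positivity at half the degree holds on every Cayley graph of a lamplighter group over $\bZ$. We also determine which thresholds give a nontrivial transition on natural lamplighter graphs over $\bZ^d$. The proofs compare the dynamics with a union of fully occupied finite communities, of all sizes, whose boundaries are kept in general position.
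\end{abstract}

\section{Introduction}

Whether a sparse random set of seeds can take over an infinite graph depends on the large-scale geometry of the graph. On a Euclidean lattice, a rare but large occupied box can act as a nucleus, because a few seeds next to one of its faces move the entire face forward. On a nonamenable graph, large sets have too much boundary for this to work. Lamplighter graphs share features of both classes: they are amenable, yet they grow exponentially. This paper determines which of the two behaviors they exhibit.

Our main example is the \emph{Diestel--Leader graph} $\DL(r,s)$, where $2\le r\le s$ \cite{DL,Woe}. Place a lamp on every edge of $\bZ$. A vertex is a pair $(u,y)$, where $u\in\bZ$ is the position of a walker and $y$ is a configuration of the lamps. Lamps to the left of $u$ take values in $\{0,\ldots,r-1\}$, lamps to the right of $u$ take values in $\{0,\ldots,s-1\}$, and only finitely many are nonzero. The vertices $(u,y)$ and $(u+1,y')$ are adjacent if $y$ and $y'$ agree off the edge $\{u,u+1\}$. Thus every vertex has $r$ neighbors to its right and $s$ to its left. The graph is transitive, and it is amenable exactly when $r=s$, in which case it is a Cayley graph of $\bZ_r\wr\bZ$.

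\emph{Bootstrap percolation} with \emph{threshold} $\theta\ge1$ on a graph $G=(V,E)$ is the increasing sequence of sets
$$
\omega_{t+1}=\omega_t\cup\{x\in V: x\text{ has at least $\theta$ neighbors in }\omega_t\}.
$$
Under $\bP_p$, each vertex belongs to $\omega_0$ independently with probability $p$. We call the vertices of $\omega_t$ \emph{occupied} at time $t$, write $\omega_\infty=\bigcup_t\omega_t$, and define
$$
p_c(G,\theta)=\inf\{p:\bP_p(\omega_\infty=V)=1\}.
$$
On an infinite transitive graph the probability in this definition is $0$ or $1$, by ergodicity. A \emph{cluster} of a set of vertices is a connected component of the subgraph it induces. We say that the dynamics \emph{has a subcritical phase} if there are $p_0>0$ and $C<\infty$ such that, for $p\le p_0$,
\begin{itemize}
\item $\bP_p(x\in\omega_\infty)\le Cp$ for every $x\in V$; and
\item almost surely, all clusters of $\omega_\infty$ are finite.
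\end{itemize}
On an infinite connected graph this implies $p_c(G,\theta)>0$.

The model goes back to \cite{CLR}. By theorems of van Enter \cite{vE} and Schonmann \cite{Sch}, $p_c(\bZ^d,\theta)$ equals $0$ for $\theta\le d$ and $1$ for $\theta>d$. On an arbitrary Cayley graph of $\bZ^2$, of degree $D$, the same jump from $0$ to $1$ occurs just above $\theta=D/2$ \cite[Proposition 2.6]{GG}. In contrast, Balogh, Peres and Pete \cite[Theorem 1.4]{BPP} proved that $p_c(G,\lceil D/2\rceil)>0$ on every nonamenable $D$-regular graph. In their final section they turned to lamplighter groups, as a test of whether this contrast is due to amenability. They observed that $p_c(\DL(r,s),\theta)$ equals $1$ for $\theta>s$ and lies in $(0,1)$ for $r<\theta\le s$, and they asked whether
\begin{equation}\label{question}
p_c(\DL(r,r),r)=0.
\end{equation}
To our knowledge, the whole range $2\le\theta\le r$ has remained open.

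The isoperimetric argument of \cite{BPP} gives nothing in this range. The other established routes to a positive critical probability are renormalization \cite{BBPS} and Toom contours \cite{HS}, the latter recently adapted to nonamenable graphs in \cite{DG}. These rely on half-spaces that resist invasion. On $\DL(r,r)$ with $\theta\le r$, each of the half-spaces $\{u\le0\}$ and $\{u\ge0\}$, if occupied, fills the entire graph.

Our upper bound resembles one in the analysis of $\bZ^2\times K_n^2$ by Gravner and Sivakoff \cite{GS}. They treat each copy of the Hamming square as a single unit, a community. For an upper bound, they declare a community fully occupied as soon as it fails to be inert, and keep track only of how many occupied neighbors it supplies to other communities \cite[Lemma 2.7]{GS}. Lamplighter graphs are not products, but they contain communities of every size: confine the walker to an interval and let the lamps in that interval vary freely. We declare communities fully occupied on all these scales at once. The main difficulty is that occupied communities of very different sizes could help each other grow. We prevent this by choosing the intervals in advance, so that no two have endpoints close together.

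Grouping sparse noise into a hierarchy of scales is a familiar device \cite{Gac,BG,BBPS}, and our choice of intervals and boxes is in the spirit of the orthogonal marker regions of Gao and Jackson \cite{GJ}. Because communities have exponential volume, we need the scales to grow only polynomially, while the number of seeds needed to reach a scale grows exponentially.

Our first result disproves (\ref{question}) and covers all remaining thresholds.

\begin{theorem}\label{thm-DL}
Let $2\le r\le s$. Bootstrap percolation on $\DL(r,s)$ has a subcritical phase for every $\theta\ge2$. Moreover,
$$
0<p_c(\DL(r,s),\theta)<1\quad\text{if and only if}\quad 2\le\theta\le s.
$$
\end{theorem}

For large $r$, the critical probability in (\ref{question}) is not even small. It has the same limit as on the regular tree of the same degree \cite[Proposition 1.2]{BPP}.

\begin{theorem}\label{thm-large}
There is an absolute constant $C$ such that, for all $r\ge2$ and $1\le\theta\le r$,
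$$
\left|p_c(\DL(r,r),\theta)-\frac{\theta}{2r}\right|\le C\sqrt{\frac{\log r}{r}}.
$$
In particular, $p_c(\DL(r,r),r)\to1/2$ as $r\to\infty$.
\end{theorem}

Next, we show that positivity does not depend on the generating set: the conclusion that \cite{BPP} draws from nonamenability holds on \emph{every} Cayley graph of a lamplighter group over $\bZ$. Consider a finitely generated group $\Gamma=L\rtimes\langle t\rangle$, where $t$ has infinite order and $L$ is infinite. Assume that for every finite $H\subset L$ there are $K,\kappa\ge1$ such that
\begin{equation}\label{lamp-growth}
\bigl|\langle t^jHt^{-j}:|j|\le n\rangle\bigr|\le\exp(Kn^\kappa)\qquad\text{for all }n\ge1.
\end{equation}
This holds for $F\wr\bZ$, where $F$ is any nontrivial finite group and $L=\bigoplus_{\bZ}F$. It also holds when $L$ is the group of finitely supported permutations of $\bZ$ and $t$ is the shift.

\begin{theorem}\label{thm-gen}
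Let $\Gamma$ be as above, and let $G$ be its Cayley graph with respect to a finite symmetric generating set $S$ that does not contain the identity. Let $\theta=\lceil|S|/2\rceil$. Then bootstrap percolation on $G$ has a subcritical phase. If $S\cap L=\emptyset$ then $0<p_c(G,\theta)<1$, and otherwise $p_c(G,\theta)=1$.
\end{theorem}

Finally, we let the walker move in $\bZ^d$. Fix integers $d,a,b\ge1$. Place a $\bZ_a$-valued lamp on every edge of $\bZ^d$ and a $\bZ_b$-valued lamp on every site. The vertices of $\cL_d(a,b)$ are the pairs $(u,y)$, where $u\in\bZ^d$ and $y$ is a finitely supported lamp configuration. Two vertices $(u,y)$ and $(u',y')$ are adjacent if $u$ and $u'$ are nearest neighbors and $y=y'$ except possibly at $u$, at $u'$, and on the edge between them. This is a Cayley graph of $(\bZ_a^d\times\bZ_b)\wr\bZ^d$ of degree $2dab^2$. Special cases are $\cL_d(1,1)=\bZ^d$, $\cL_1(r,1)=\DL(r,r)$, and the switch--walk--switch graph $\cL_d(1,r)$ of $\bZ_r\wr\bZ^d$.

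\begin{theorem}\label{thm-d}
Bootstrap percolation on $\cL_d(a,b)$ has a subcritical phase if and only if $\theta>db$. The critical probability $p_c(\cL_d(a,b),\theta)$ equals $0$ if $\theta\le db$, lies in $(0,1)$ if $db<\theta\le dab^2$, and equals $1$ if $\theta>dab^2$.
\end{theorem}

The paper is arranged as follows. Section 2 recalls forts and defines communities. Section 3 contains the main argument, which yields a criterion for a subcritical phase on any graph with a suitable projection to $\bZ^d$. We deduce Theorems~\ref{thm-DL} and~\ref{thm-large} in Section 4, Theorem~\ref{thm-gen} in Section 5, and Theorem~\ref{thm-d} in Section 6. Section 7 lists some open problems.

\section{Preliminaries}

\subsection{Forts}

A nonempty set $Z\subset V$ is a \emph{fort} if each of its vertices has fewer than $\theta$ neighbors outside $Z$. A fort that is disjoint from $\omega_0$ is disjoint from $\omega_\infty$. Conversely, every cluster of $V\setminus\omega_\infty$ is a fort. The next lemma is from \cite[Section 1]{BPP}.

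\begin{lemma}\label{forts}
Let $G$ be a countable $D$-regular graph. If $G$ has a finite fort, then $p_c(G,\theta)=1$. Otherwise, $p_c(G,\theta)\le1-1/D$.
\end{lemma}

\begin{proof}
For $p<1$, a given finite fort misses $\omega_0$ with positive probability. If there is no finite fort and $\omega_\infty\ne V$, then $V\setminus\omega_0$ contains an infinite self-avoiding path. This has probability $0$ when $(1-p)D<1$.
\end{proof}

\subsection{Communities}

Let $G=(V,E)$ be a countable graph, and let $\pi=(\pi_1,\ldots,\pi_d):V\to\bZ^d$ be a map such that, for some integer $\rho\ge1$,
\begin{equation}\label{lipschitz}
\|\pi(x)-\pi(x')\|_\infty\le\rho\qquad\text{whenever $x$ and $x'$ are adjacent.}
\end{equation}
A \emph{box} is a product $B=I_1\times\cdots\times I_d$ of nonempty finite intervals of integers, and its \emph{side lengths} are the cardinalities $|I_k|$. A \emph{community over} $B$ is a cluster of $\pi^{-1}(B)$. We assume that there are $K,\kappa\ge1$ such that, for every $n\ge1$,
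\begin{equation}\label{volume}
\text{communities over boxes with side lengths at most $n$ have at most $\exp(Kn^\kappa)$ vertices.}
\end{equation}

Fix $k\in\{1,\ldots,d\}$. Let $m_k$ be the largest number of neighbors that any vertex $x$ has in a single cluster of
$$
\{x':\pi_k(x')>\pi_k(x)\}\qquad\text{or of}\qquad\{x':\pi_k(x')<\pi_k(x)\}.
$$
Put $m=m_1+\cdots+m_d$. The point of this definition is that $m_k$ can be much smaller than the degree when half-spaces are disconnected.

We say that $v\in\bZ^d$ \emph{borders} the box $B=I_1\times\cdots\times I_d$ \emph{in direction} $k$ if $v$ is within $\ell^\infty$-distance $\rho$ of $B$ and $v_k\notin I_k$.

\begin{lemma}\label{one-community}
Let $T$ be a community over $B$, and suppose that $x\notin T$ has a neighbor in $T$. Then $\pi(x)$ borders $B$ in some direction $k$, and $x$ has at most $m_k$ neighbors in $T$.
\end{lemma}

\begin{proof}
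By (\ref{lipschitz}), $\pi(x)$ is within distance $\rho$ of $B$. It is not in $B$, as otherwise $x$ would belong to $T$. So $\pi_k(x)\notin I_k$ for some $k$. The connected set $T$ then lies in a single cluster of one of the two sets in the definition of $m_k$.
\end{proof}

\section{The subcritical regime}

Throughout this section we assume (\ref{lipschitz}) and (\ref{volume}). Our goal is to cover a sparse random set by communities in such a way that no vertex outside the cover has many neighbors in it. We allow the random set to be dependent, as this is needed for Theorem~\ref{thm-large}.

\begin{theorem}\label{cover}
There is a constant $c=c(d,\rho,\kappa)$ such that the following holds with $\epsilon_0=e^{-cK}$. Let $\epsilon\le\epsilon_0$, and let $X$ be a random subset of $V$ such that
\begin{equation}\label{sparse}
\bP(A\subset X)\le\epsilon^{|A|}\qquad\text{for every finite }A\subset V.
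\end{equation}
Then there is a random set $W\subset V$ such that $\bP(x\in W)\le\epsilon/(2\epsilon_0)$ for every $x\in V$ and, almost surely,
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item\label{W1} $W$ contains every vertex of $X$ and all of its neighbors;
\item\label{W2} every vertex outside $W$ has at most $m$ neighbors in $W$; and
\item\label{W3} all clusters of $W$ are finite.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{criterion}
If $\theta>m$, then bootstrap percolation on $G$ has a subcritical phase.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{cover} with $X=\omega_0$ and $\epsilon=p\le\epsilon_0$. By \ref{W1}, \ref{W2} and induction on $t$, we have $\omega_t\subset W$ for all $t$.
\end{proof}

Theorem~\ref{cover} is proved in Section 3.3. In outline, we first cover each point of $X$ by a small community. Whenever two communities over the same box are close enough to cooperate, we replace them by one community over a slightly larger box. Thus a community of the $i$th generation accounts for $2^i$ points of $X$, while its volume is only $\exp(i^{O(1)})$. Communities over different boxes are never merged. Their interaction is limited by the geometry of the boxes, to which we turn first.

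\subsection{Construction of staggered boxes}

\begin{lemma}\label{boxes}
There are a constant $C_0=C_0(d,\rho)$ and pairwise disjoint families of boxes $\cB_0,\cB_1,\ldots$ with the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} The boxes in $\cB_i$ have side lengths at most $C_0(i+1)^{d+3}$, and each point of $\bZ^d$ lies in at most $(6i+7)^d$ of them.
\item\label{B2} For each $v\in\bZ^d$, some box in $\cB_0$ contains $v+[-\rho,\rho]^d$. For each $B\in\cB_i$, some box $B^+\in\cB_{i+1}$ contains $B+[-\rho,\rho]^d$.
\item\label{B3} No point of $\bZ^d$ borders two distinct boxes of $\bigcup_i\cB_i$ in the same direction.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=2\rho+1$, $n_i=3i+2$ and $M_i=2n_i+3=6i+7$. Let $g_i$ be the smallest power of $2$ that is at least $4(i+1)^2M_i^d$. Then $g_i$ divides $g_{i+1}$, and
\begin{equation}\label{kraft}
\sum_{i\ge0}\frac{2M_i^d}{g_i}\le\frac12\sum_{i\ge0}\frac1{(i+1)^2}<1.
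\end{equation}
For each $i\ge0$ and each $\zeta\in(\bZ/M_i\bZ)^d$, we choose two residue classes $P^-_{i,\zeta},P^+_{i,\zeta}\subset\bZ$ modulo $g_i$, so that all the chosen classes are pairwise disjoint. This can be done one class at a time, in increasing order of $i$. Indeed, when a class modulo $g_i$ is to be chosen, the earlier classes form a union of classes modulo $g_i$, which has density less than $1$ by (\ref{kraft}).

For $z\in\bZ^d$, let $\zeta$ be the reduction of $z$ modulo $M_i$, and define
$$
B_{i,z}=\prod_{k=1}^d[R\alpha_k,R\beta_k].
$$
Here $\alpha_k$ is the largest element of $P^-_{i,\zeta}$ that is at most $g_i(z_k-n_i)$, and $\beta_k$ is the smallest element of $P^+_{i,\zeta}$ that is at least $g_i(z_k+n_i)$. We call $(i,\zeta)$ the \emph{type} of this box, and we let $\cB_i=\{B_{i,z}:z\in\bZ^d\}$. Since the classes are disjoint, any one endpoint of any side of a box determines its type. In particular, the families $\cB_i$ are disjoint.

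Write $Q(v,\ell)$ for the $\ell^\infty$-ball with center $v$ and radius $\ell$. By construction,
\begin{equation}\label{sandwich}
Q(Rg_iz,\,Rg_in_i)\subset B_{i,z}\subset Q(Rg_iz,\,Rg_i(n_i+1)).
\end{equation}
If $z\ne z'$ are congruent modulo $M_i$, then (\ref{sandwich}) shows that the distance between $B_{i,z}$ and $B_{i,z'}$ is at least $Rg_i(M_i-2n_i-2)\ge R$. So distinct boxes of the same type are at distance at least $R$. Together with (\ref{sandwich}) and $g_i\le8(i+1)^2M_i^d$, this gives \ref{B1}.

Every point $v$ is within distance $Rg_0$ of some $Rg_0z$. As $\rho\le Rg_0$ and $n_0=2$, the box $B_{0,z}$ contains $v+[-\rho,\rho]^d$. Given $B_{i,z}$, choose $z'$ with $\|g_{i+1}z'-g_iz\|_\infty\le g_{i+1}$. The distance from $Rg_{i+1}z'$ to any point of $B_{i,z}+[-\rho,\rho]^d$ is at most
$$
Rg_{i+1}+Rg_i(n_i+1)+\rho\le Rg_{i+1}(n_i+3)=Rg_{i+1}n_{i+1}.
$$
Hence we may take $B_{i,z}^+=B_{i+1,z'}$, and \ref{B2} follows.

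Finally, suppose that $v$ borders two boxes in direction $k$. Then $v_k$ is within distance $\rho$ of an endpoint of the $k$th side of each box. These two endpoints are multiples of $R>2\rho$, so they are equal, and the boxes have the same type. The distance between the boxes is at most $2\rho<R$, so they coincide. This proves \ref{B3}.
\end{proof}

\subsection{Packets}

Fix the families of Lemma~\ref{boxes} and a choice of $B^+$ for every box $B$. For each $x\in V$, fix a box $B_0(x)\in\cB_0$ that contains $\pi(x)+[-\rho,\rho]^d$, and define $B_{i+1}(x)=B_i(x)^+$. Let $T_i(x)$ be the community over $B_i(x)$ that contains $x$. Then
$$
T_0(x)\subset T_1(x)\subset\cdots,
$$
and $T_0(x)$ contains all neighbors of $x$. Observe that the pair $(B_i(x),T_i(x))$ determines the pair $(B_{i+1}(x),T_{i+1}(x))$.

We define \emph{packets} recursively; they are deterministic finite subsets of $V$. A packet of \emph{order} $0$ is a singleton. A packet of order $i+1$ is a union of two disjoint packets of order $i$, provided that the pair $(B_{i+1}(x),T_{i+1}(x))$ is the same for all vertices $x$ of the union. A packet $A$ of order $i$ thus has exactly $2^i$ vertices, and we write $B(A)=B_i(x)$ and $T(A)=T_i(x)$ for any $x\in A$. Note that $A\subset T(A)$. We say that $A$ \emph{covers} the vertices of $T(A)$. Two packets $A$ and $A'$ are \emph{linked} if $T(A)$ and $T(A')$ intersect or are joined by an edge.

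\begin{lemma}\label{counting}
There is a constant $c_1=c_1(d,\rho,\kappa)$ such that the following hold with $\lambda=e^{c_1K}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each vertex is covered by at most $\lambda^{3\cdot2^i}$ packets of order $i$.
\item Each packet of order $i$ is linked to at most $\lambda^{2\cdot2^i+3\cdot2^j}$ packets of order $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{volume}) and \ref{B1}, a community over a box in $\cB_i$ has at most
$$
\nu_i=\exp\bigl(KC_0^\kappa(i+1)^{(d+3)\kappa}\bigr)
$$
vertices. Choose $c_1$ so large that
$$
\sum_{i\ge0}2^{-i}\log\nu_i\le c_1K\qquad\text{and}\qquad(6i+7)^d\le e^{c_12^i}\quad\text{for all }i\ge0.
$$
As $K\ge1$, both $\nu_i$ and $(6i+7)^d$ are then at most $\lambda^{2^i}$.

Let $N_i$ be the supremum over $x$ of the number of packets of order $i$ that \emph{contain} $x$, so that $N_0=1$. A packet of order $i+1$ that contains $x$ is the union of two packets of order $i$, one containing $x$ and the other containing some vertex of $T_{i+1}(x)$. Therefore $N_{i+1}\le\nu_{i+1}N_i^2$, and by induction
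$$
2^{-i}\log N_i\le\sum_{j=1}^i2^{-j}\log\nu_j\le c_1K.
$$
That is, $N_i\le\lambda^{2^i}$.

If a packet $A$ of order $i$ covers $x$, then $B(A)$ is one of at most $(6i+7)^d$ boxes of $\cB_i$ that contain $\pi(x)$. Given this box, $T(A)$ is the community over it that contains $x$, and $A$ contains one of the at most $\nu_i$ vertices of that community. So there are at most $(6i+7)^d\nu_iN_i\le\lambda^{3\cdot2^i}$ choices for $A$, which proves (i).

A vertex $x$ and its neighbors all lie in $T_0(x)$, which has at most $\nu_0\le\lambda$ vertices. So, for a packet $A$ of order $i$, at most $\lambda\nu_i\le\lambda^{2\cdot2^i}$ vertices lie in or next to $T(A)$. A packet linked to $A$ covers one of them, and (ii) follows from (i).
\end{proof}

\subsection{Construction of the cover $W$}

Let $X\subset V$. We define families $\cA_i$ of pairwise disjoint packets of order $i$, all contained in $X$. Let $\cA_0$ consist of the singletons in $X$. Given $\cA_i$, choose a maximal collection of disjoint pairs $\{A,A'\}\subset\cA_i$ such that $A\cup A'$ is a packet of order $i+1$. To be definite, choose the pairs greedily along a fixed enumeration of all pairs of packets. The unions $A\cup A'$ form $\cA_{i+1}$. Let $\cF_i$ be the family of packets in $\cA_i$ that were left unpaired, and put
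\begin{equation}\label{W-def}
\cF=\bigcup_{i\ge0}\cF_i,\qquad W=\bigcup_{A\in\cF}T(A).
\end{equation}
The packets in $\cF$ are pairwise disjoint subsets of $X$. The key property of $W$ is deterministic.

\begin{lemma}\label{stable}
For every $X$, the set $W$ in \textup{(\ref{W-def})} satisfies \ref{W2}.
\end{lemma}

\begin{proof}
Fix $x\notin W$, and consider the packets $A\in\cF$ that cover a neighbor of $x$. By Lemma~\ref{one-community}, we can assign to each of them a direction $k$ such that $\pi(x)$ borders $B(A)$ in direction $k$ and $x$ has at most $m_k$ neighbors in $T(A)$. It suffices to show that no direction is assigned twice.

Suppose that distinct packets $A$ and $A'$ are assigned the same direction. By \ref{B3}, $B(A)=B(A')$. Call this box $B$. Since the families $\cB_i$ are disjoint, $A$ and $A'$ have the same order $i$, so both belong to $\cF_i$. By \ref{B2}, $\pi(x)\in B^+$. Thus $T(A)\cup\{x\}\cup T(A')$ is a connected subset of $\pi^{-1}(B^+)$, and it lies in a single community over $B^+$. It follows that $A\cup A'$ is a packet of order $i+1$. This contradicts the maximality of the collection of pairs chosen from $\cA_i$.
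\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
Let $c=5c_1+2$, and define $W$ by (\ref{W-def}). Since $K\ge1$, we have $\lambda^5\epsilon\le e^{-2}\epsilon/\epsilon_0\le1/4$, and therefore
\begin{equation}\label{series}
\sum_{i\ge0}(\lambda^5\epsilon)^{2^i}\le2\lambda^5\epsilon\le\frac{\epsilon}{2\epsilon_0}\le\frac12.
\end{equation}
By (\ref{sparse}) and Lemma~\ref{counting}(i), the expected number of packets that are contained in $X$ and cover a given vertex $x$ is at most the sum in (\ref{series}). This proves the bound on $\bP(x\in W)$. It also shows that, almost surely, every vertex is covered by only finitely many packets contained in $X$. We work on this event from now on.

A vertex $x\in X$ cannot belong to a packet of $\cA_i$ for every $i$. Hence it belongs to a packet $A\in\cF_i$ for some $i$. Then $W\supset T(A)\supset T_0(x)$, which gives \ref{W1}. Property \ref{W2} is Lemma~\ref{stable}.

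To prove \ref{W3}, suppose that $x$ lies in an infinite cluster of $W$. Each packet covers finitely many vertices, and each vertex is covered by finitely many packets of $\cF$. So the linking relation makes $\cF$ a locally finite graph, in which any packet covering $x$ has an infinite component. Consequently, for every $n$ there is a sequence $A_1,\ldots,A_n$ of pairwise disjoint packets contained in $X$ such that $A_1$ covers $x$ and consecutive packets are linked.

By Lemma~\ref{counting}, the number of candidate sequences with prescribed orders $i_1,\ldots,i_n$ is at most $\prod_j\lambda^{5\cdot2^{i_j}}$. By disjointness and (\ref{sparse}), each is contained in $X$ with probability at most $\prod_j\epsilon^{2^{i_j}}$. Summing over the orders and using (\ref{series}), we see that such a sequence exists with probability at most $2^{-n}$. Now let $n\to\infty$.
\end{proof}

\section{Diestel--Leader graphs}

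In this section $G=\DL(r,s)$, $d=\rho=1$, and $\pi(u,y)=u$. While the walker stays in an interval of $n$ sites, only the lamps on the $n-1$ edges of that interval can change. A community over the interval therefore has at most $ns^n\le s^{2n}$ vertices, and (\ref{volume}) holds with
\begin{equation}\label{DL-constants}
\kappa=1,\qquad K=2\log s.
\end{equation}
Any two right neighbors of $(u,y)$ differ in the lamp on the edge $\{u,u+1\}$. This lamp cannot change while the walker stays strictly to the right of $u$, so the two neighbors lie in different clusters of $\{\pi>u\}$. The same reasoning applies on the left. Hence $m=1$.

\subsection{The range of nontrivial thresholds}

\begin{proof}[Proof of Theorem~\ref{thm-DL}]
As $m=1$, Corollary~\ref{criterion} gives a subcritical phase for every $\theta\ge2$. For $\theta=1$ the critical probability is $0$, because $G$ is infinite and connected.

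A leftmost vertex of a finite set has $s$ neighbors outside the set. So there is no finite fort when $\theta\le s$. A community over $\{0,1\}$ is finite, and each of its vertices has $r$ or $s$ neighbors outside it. So it is a fort when $\theta>s$. Lemma~\ref{forts} completes the proof.
\end{proof}

\subsection{Large degrees}

To allow $p$ to be large, we cover only those places where the initial configuration is atypical. All other vertices are inert at a slightly reduced threshold, in the sense of \cite{GS}, and the one extra neighbor supplied by $W$ cannot activate them.

\begin{proof}[Proof of Theorem~\ref{thm-large}]
Let $r=s$ and $\delta=C\sqrt{(\log r)/r}$, where $C$ is a large absolute constant. In particular, we assume that $\delta r\ge1$. By (\ref{DL-constants}), Theorem~\ref{cover} holds with $\epsilon_0=r^{-2c}$, where $c$ is an absolute constant.

Call the set of the $r$ right neighbors of a vertex a \emph{right fan}, and define \emph{left fans} likewise. The right fans partition $V$, and so do the left fans. A fan is \emph{atypical} if its number of initially occupied vertices differs from $pr$ by at least $\delta r/2$. By Hoeffding's inequality, this has probability at most
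$$
\eta=2\exp(-\delta^2r/2)=2r^{-C^2/2},
$$
which we may assume is less than $1$. Among any $n$ distinct fans, at least $n/2$ belong to the same partition and so are disjoint. Thus all $n$ are atypical with probability at most $\eta^{n/2}$.

Fix in advance a representative vertex in each fan, and let $X$ be the set of representatives of atypical fans. Each vertex represents at most two fans, and distinct vertices represent distinct fans. Hence
$$
\bP_p(A\subset X)\le(2\sqrt\eta)^{|A|}\qquad\text{for every finite }A\subset V.
$$
If $C$ is large enough, then $2\sqrt\eta\le\epsilon_0$ for all $r\ge2$. Let $W$ be the set given by Theorem~\ref{cover}. By \ref{W1}, a vertex $x\notin W$ has no neighbor in $X$, so neither of the two fans formed by its neighbors is atypical. Therefore
\begin{equation}\label{typical}
\text{every $x\notin W$ has strictly between $2pr-\delta r$ and $2pr+\delta r$ neighbors in $\omega_0$.}
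\end{equation}

Suppose first that $p=\theta/(2r)-\delta\ge0$. By (\ref{typical}) and \ref{W2}, a vertex outside $W$ has fewer than $\theta-\delta r+1\le\theta$ neighbors in $\omega_0\cup W$. It follows that $\omega_\infty\subset\omega_0\cup W$. Since $p<1/2$, we get $\bP_p(x\in\omega_\infty)\le p+1/2<1$, and so $p_c\ge\theta/(2r)-\delta$.

Suppose next that $p=\theta/(2r)+\delta\le1$. By (\ref{typical}), every vertex outside $W$ is occupied at time $1$. By \ref{W3}, any cluster of $V\setminus\omega_\infty$ is then a finite fort. There are none when $\theta\le r$, so $\omega_\infty=V$ almost surely, and $p_c\le\theta/(2r)+\delta$.

If one of these two values of $p$ lies outside $[0,1]$, the corresponding bound is trivial.
\end{proof}

\section{Arbitrary generating sets}

Let $\Gamma$, $S$ and $G$ be as in Theorem~\ref{thm-gen}, with edges joining $x$ to $xs$ for $s\in S$. Let $\pi:\Gamma\to\bZ$ be the homomorphism with kernel $L$ and $\pi(t)=1$. We call $\pi(x)$ the \emph{height} of $x$. Condition (\ref{lipschitz}) holds with $\rho=\max_{s\in S}|\pi(s)|$. Every vertex has exactly $|S\setminus L|/2$ neighbors of larger height, and the same number of smaller height.

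Write each $s\in S$ as $s=\ell_st^{\pi(s)}$ with $\ell_s\in L$, and let $H=\{\ell_s:s\in S\}$. For $\ell\in L$ and $j\in\bZ$,
\begin{equation}\label{step}
(\ell t^j)s=\ell\,(t^j\ell_st^{-j})\,t^{j+\pi(s)}.
\end{equation}
In particular, $L$ is generated by the sets $t^jHt^{-j}$, $j\in\bZ$.

\begin{lemma}\label{gen-volume}
The map $\pi$ satisfies \textup{(\ref{volume})}.
\end{lemma}

\begin{proof}
After a left translation, we may assume that the community contains the identity $1$. Its interval, of at most $n$ points, then lies in $[-n,n]$. By (\ref{step}), each of its vertices has the form $\ell t^j$, with $j$ in the interval and $\ell\in\langle t^iHt^{-i}:|i|\le n\rangle$. Now apply (\ref{lamp-growth}).
\end{proof}

The next lemma uses the path-lowering argument from the theory of the Bieri--Neumann--Strebel invariant \cite{BNS}.

\begin{lemma}\label{gen-split}
If $S\cap L=\emptyset$, then $m<|S|/2$.
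\end{lemma}

\begin{proof}
By translation, and by the symmetry between $(t,\pi)$ and $(t^{-1},-\pi)$, it is enough to show that the $|S|/2$ neighbors of $1$ with negative height do not all lie in one cluster of $\{\pi<0\}$. Suppose that they do. Then, for some $n$, any two of them are joined by a walk with heights in $[-n,-1]$.

Let $L_+=\langle t^jHt^{-j}:j\ge0\rangle$. There is a constant $n'$ such that every $g\in L_+$ is joined to $1$ by a walk on which all heights are at least $-n'$. To see this, write $g$ as a product of elements $t^j\ell^{\pm1}t^{-j}$ with $j\ge0$ and $\ell\in H$, and replace each letter $t^{\pm1}$ or $\ell^{\pm1}$ by a fixed word in $S$.

Suppose that the maximal height on such a walk is $M\ge1$, and consider a visit to a vertex $x$ of height $M$. The endpoints of the walk have height $0$, and no edge joins two vertices of equal height. So the walk enters and leaves $x$ through lower neighbors of $x$. By our supposition, translated by $x$, we may replace this visit by a detour with heights in $[M-n,M-1]$. Doing so for every visit to height $M$ lowers the maximal height. After finitely many rounds we obtain a walk from $1$ to $g$ with heights in $[-n-n',0]$.

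Thus $L_+$ lies in a single community over $[-n-n',0]$, and it is finite by Lemma~\ref{gen-volume}. The inclusion $tL_+t^{-1}\subset L_+$ must then be an equality. It follows that $L_+$ contains $t^jHt^{-j}$ for all $j\in\bZ$, so $L=L_+$ is finite. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
Suppose that $S\cap L=\emptyset$, so that $\theta=|S|/2$. Lemmas~\ref{gen-volume} and~\ref{gen-split} and Corollary~\ref{criterion} give a subcritical phase. A highest vertex of a finite set has at least $\theta$ neighbors outside the set. So there is no finite fort, and $p_c<1$ by Lemma~\ref{forts}.

Suppose that $S\cap L\ne\emptyset$. Then $m\le|S\setminus L|/2<\theta$, and Corollary~\ref{criterion} again gives a subcritical phase. Let $T$ be a community over an interval of more than $2\rho$ points. The neighbors outside $T$ of any given vertex of $T$ lie either all above the interval or all below it, so there are at most $|S\setminus L|/2<\theta$ of them. Hence $T$ is a finite fort, and $p_c=1$.
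\end{proof}

\section{Lamplighters over $\bZ^d$}

In this section $G=\cL_d(a,b)$, $\pi(u,y)=u$ and $\rho=1$. We write $e_1,\ldots,e_d$ for the standard basis vectors. Corollary~\ref{criterion} turns out to be sharp on these graphs. The matching result uses the lower comparison of \cite[Lemma 2.6]{GS}, in which only fully occupied units count.

\begin{lemma}\label{d-super}
If $\theta\le db$, then $\bP_p(\omega_\infty=V)=1$ for every $p>0$.
\end{lemma}

\begin{proof}
For $u\in\bZ^d$, let $U_u$ be the set of the $b$ vertices $(u,y)$ in which all lamps are zero, except possibly the lamp at the site $u$. If $u$ and $u'$ are nearest neighbors, then every vertex of $U_u$ is adjacent to every vertex of $U_{u'}$. So if $U_{u'}$ is fully occupied for $d$ neighbors $u'$ of $u$, then $U_u$ is fully occupied at the next step.

Initially, the sets $U_u$ are fully occupied independently with probability $p^b>0$. Schonmann's theorem \cite{Sch} states that bootstrap percolation on $\bZ^d$ with threshold $d$ almost surely occupies every site, from any positive initial density. Hence the vertices of $U_0$ are almost surely eventually occupied. By transitivity, so is every vertex.
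\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-d}]
While the walker stays in a box, only the lamps on the sites and edges of that box can change. A community over a box with side lengths at most $n$ therefore has at most $n^d(a^db)^{n^d}$ vertices, and (\ref{volume}) holds with $\kappa=d$.

The neighbors of $(u,y)$ in $\{\pi_k>u_k\}$ have the walker at $u+e_k$. Inside this half-space, the lamps at $u$ and on the edge $\{u,u+e_k\}$ cannot change. So two such neighbors in the same cluster can differ only in the lamp at $u+e_k$. The same reasoning applies to $\{\pi_k<u_k\}$, and hence $m_k\le b$ for each $k$. By Corollary~\ref{criterion}, there is a subcritical phase when $\theta>db$. By Lemma~\ref{d-super}, there is none when $\theta\le db$, and in that case $p_c=0$.

In any finite set, a vertex that maximizes $u_1+\cdots+u_d$ has at least $dab^2$ neighbors outside the set. So there is no finite fort when $\theta\le dab^2$. Each vertex of a community over $\{0,1\}^d$ has exactly $dab^2$ neighbors outside it, so this community is a finite fort when $\theta>dab^2$. Lemma~\ref{forts} completes the proof.
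\end{proof}

\section{Open problems}

Several natural questions are not answered by our methods. The first two concern the transition established in Theorem~\ref{thm-DL}.

\begin{question}
For $2\le\theta\le r$, is the final density $\bP_p(x\in\omega_\infty)$ on $\DL(r,r)$ discontinuous at $p_c$? Does $\omega_\infty$ have an infinite cluster for some $p<p_c$?
\end{question}

\begin{question}
For fixed $\theta\ge2$, what is the order of $p_c(\DL(r,r),\theta)$ as $r\to\infty$?
\end{question}

Theorem~\ref{thm-large} does not determine this order, since its error term dominates when $\theta$ is fixed. Our proof of Theorem~\ref{thm-DL} gives a lower bound $r^{-C}$, with a large absolute constant $C$.

\begin{question}
Let $F$ be a nontrivial finite group and $d\ge2$. Is $p_c(G,\lceil D/2\rceil)>0$ for every Cayley graph $G$ of $F\wr\bZ^d$, where $D$ is the degree of $G$?
\end{question}

Corollary~\ref{criterion} gives a positive answer whenever $m<D/2$. When few generators change the lamps, this inequality can fail, and one would have to control the growth at the concave corners where communities over different boxes meet.

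\begin{question}
Does the critical probability vanish at half the degree on the standard Cayley graphs of the Baumslag--Solitar groups $BS(1,n)$, $n\ge2$?
\end{question}

These groups are also amenable and of exponential growth. However, their communities over intervals are infinite, so Theorem~\ref{cover} does not apply to them.

\end{document}
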